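# Stochastic gyrator with dichotomous noises: joint position distribution, tails of the angular velocity and winding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of a particle that moves in an anisotropic parabolic potential under two independent dichotomous noises. Exact distributions were previously known only for the sum and the difference of its coordinates. We obtain the joint position density for arbitrary parameters, and from it the densities of the angular momentum and of the angular velocity $W$. We determine the tails of $W$, with their amplitudes, in all regimes. When both noises fluctuate, the variance of $W$ is always infinite. The tail is cubic except at one critical ratio of the noise amplitudes, where it becomes heavier for slow switching and has a continuously varying exponent. A finite variance requires one noise to be frozen, and then the particle never completes a turn. Nevertheless, the winding angle always self-averages and obeys a central limit theorem. The mean angular velocity is bounded by the switching rates and can be opposite in sign to the mean angular momentum.

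**Keywords:** out-of-equilibrium dynamics, Brownian gyrator, dichotomous noises, angular velocity, winding angle

## 1. Introduction

The Brownian Gyrator (BG) is a particle in a two-dimensional parabolic well whose coordinates feel white noises of different strengths [1, 2]. It rotates on average, and it has been realized with electric circuits and with trapped colloids [3, 4]. Its rotation is, however, very irregular. For time-discretized dynamics, the probability density function (PDF) of the angular velocity $W$ decays as $|W|^{-3}$, because of passages near the origin [5]. Heavy tails persist for random-acceleration dynamics [6] and under stochastic resetting [7]. A cubic tail of this kind goes back to Rice's work on the instantaneous frequency of Gaussian noise [8].

Herbeau, Pastur, Viot and Oshanin [9] asked whether bounded, dichotomous noises can remove these tails. For the resulting Stochastic Gyrator (SG) they calculated the second moments, the mean angular momentum and, as their main result, the marginal PDFs of $x+y$ and $x-y$. These marginals can have a gap around zero when one noise does not switch. This led them to suggest that $W$ then has all moments and that the SG becomes a more systematic engine. The mean of $W$ was studied numerically. The joint PDF and the PDFs of the angular momentum and of $W$ were left open.

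Several related problems are understood. The one-dimensional steady state is classical [10], and isotropic traps have been solved [11, 12]. With a single noise, the SG is equivalent to a trapped inertial run-and-tumble particle, whose support and moment recursions are given in [13]. It is also the switching system of Bakhtin, Hurth, Lawley and Mattingly [14], who found its support and proved boundedness and blow-up criteria for its density. These works do not cover two noises in an anisotropic well, and they do not treat the angular velocity.

In the present paper we address the questions left open in [9]:

- We give the joint PDF, show that it is continuous away from eight explicit arcs, and find its exact singularity across the interior arcs.
- We classify the tails of $W$ for all amplitudes and switching rates.
- We confirm that $W$ can have all moments and find the sharp threshold. We also prove that whenever $W$ has a finite variance, the particle does not rotate.
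- We show that the time-averaged rotation is regular in all regimes, and we obtain an exact representation and sharp bounds for its rate.

Section 2 fixes the notations, and Sec. 3 deals with the joint PDF. Section 4 is devoted to the PDFs of the gyration characteristics, and Sec. 5 to the mean rotation and the winding angle. Section 6 treats a non-fluctuating noise, and Sec. 7 concludes. The longer proofs are in two appendices.

## 2. Model and basic notations

The position $\mathbf r=(x,y)$ obeys

$$\dot x=-x+uy+\zeta_x(t),\qquad \dot y=-y+ux+\zeta_y(t),\qquad \zeta_j=v_j\sigma_j . \tag{1}$$

The signs $\sigma_j=\pm1$, $j=x,y$, are independent and flip at rates $\lambda_j$. We write $\sigma=(\sigma_x,\sigma_y)$ and work in the steady state. The specific angular momentum and angular velocity are

$$L=x\dot y-y\dot x=u(x^2-y^2)+x\zeta_y-y\zeta_x,\qquad W=L/r^2 . \tag{2}$$

The reflection $y\to-y$ reverses the signs of $u$, $L$ and $W$, so we take $0<u<1$. Exchanging $x$ and $y$ exchanges the noises and also reverses $L$ and $W$. The map $(\mathbf r,\sigma)\to(-\mathbf r,-\sigma)$ preserves the steady state and $W$.

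A noise is *fluctuating* if $v_j\lambda_j>0$. We always assume that $\zeta_x$ fluctuates. Up to Sec. 6, so does $\zeta_y$ unless stated otherwise. We set

$$a=1-u,\quad b=1+u,\quad \gamma=\frac ba,\quad \alpha_j=\frac{\lambda_j}{a},\quad \nu=\alpha_x+\alpha_y,\quad \rho=\frac{v_y}{v_x},\quad V^2=v_x^2+v_y^2 ,$$

and $B_j=B(\alpha_j,\alpha_j+1)$, where $B(\cdot,\cdot)$ is the beta function. The symbol $\simeq$ means that a ratio tends to one, and $C$ denotes positive constants.

The modes $\mathcal S=x+y$ and $\mathcal D=x-y$ relax at rates $a$ and $b$. Let $t_1<t_2<\dots$ be the times elapsed since the past flips of one noise. The numbers $z_n=e^{-at_n}$ form a Poisson process on $(0,1)$ with intensity $\alpha\,dz/z$. Define

$$(\xi,\eta)=\sum_{n\ge1}(-1)^{n-1}(z_n,z_n^\gamma)=\int_E(1,\gamma z^{\gamma-1})\,dz,\qquad E=\bigcup_{n\ge1}(z_{2n},z_{2n-1}). \tag{3}$$

Integrating eqs. (1) gives

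$$\begin{aligned}a\mathcal S&=v_x\sigma_x(1-2\xi_x)+v_y\sigma_y(1-2\xi_y),\\ b\mathcal D&=v_x\sigma_x(1-2\eta_x)-v_y\sigma_y(1-2\eta_y),\end{aligned}\tag{4}$$

where $(\xi_x,\eta_x)$, $(\xi_y,\eta_y)$ and the present signs are independent. Thus $\mathbf r=\mathbf Z_x+\mathbf Z_y$ is a sum of independent contributions of the two noises.

The weight $\gamma z^{\gamma-1}$ is increasing, so $(\xi,\eta)$ lies in the convex lens of [14],

$$K=\{0\le\xi\le1,\ \ \xi^\gamma\le\eta\le1-(1-\xi)^\gamma\}. \tag{5}$$

In particular $\eta\le\gamma\xi$. The lens is symmetric about $(1/2,1/2)$. Hence $\mathbf Z_j$ lies in a lens $K_j$ that is centered at the origin and does not depend on $\sigma_j$.

Factoring out the latest flip, we have

$$(\xi,\eta)=(z_1\tilde\xi,\ z_1^\gamma\tilde\eta),\qquad(\tilde\xi,\tilde\eta)=(1-\hat\xi,\ 1-\hat\eta). \tag{6}$$

Here $z_1$ has density $\alpha z^{\alpha-1}$, and $(\hat\xi,\hat\eta)$ is a copy of $(\xi,\eta)$ independent of $z_1$. The first component of eq. (6) is solved by the known density $\xi^{\alpha-1}(1-\xi)^\alpha/B(\alpha,\alpha+1)$ [10, 14].

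Let $\Gamma^x_\sigma$ be the arc of positions (4) with $(\xi_x,\eta_x)=(z,z^\gamma)$, $0\le z\le1$, and $\xi_y=\eta_y=0$. It is the path that follows one flip of $\sigma_x$ after an infinitely long rest. The arc $\Gamma^y_\sigma$ is defined likewise.

By eqs. (4), the origin lies on $\Gamma_\sigma^x$ if and only if $2z=1+\sigma_x\sigma_y\rho$ and $2z^\gamma=1-\sigma_x\sigma_y\rho$ for some $z$. Since $z^\gamma\le z$, this requires $\sigma_x=\sigma_y$ and $\rho=\rho_c$, where $\rho_c\in(0,1)$ is the unique root of

$$\left(\frac{1+\rho_c}{2}\right)^{\gamma}=\frac{1-\rho_c}{2}. \tag{7}$$

For example, $\rho_c=\sqrt5-2$ at $u=1/3$. Similarly, the origin lies on $\Gamma^y_\sigma$ only if $\rho=1/\rho_c$.

## 3. Joint position probability density function in the steady state

Let $P_\sigma(x,y)$ be the position PDF conditioned on the signs. The full PDF is $P=\frac14\sum_\sigma P_\sigma$.

### 3.1. General result

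Define $M_{00}=1$, $M_{-1,n}=M_{m,-1}=0$ and

$$M_{mn}=\frac{M_{m-1,n}+M_{m,n-1}}{ma+nb+\lambda\,[1-(-1)^{m+n}]},\qquad \phi_\lambda(k_1,k_2)=\sum_{m,n\ge0}i^{m+n}M_{mn}k_1^mk_2^n . \tag{8}$$

By induction, $0<M_{mn}\le1/(m!\,n!\,a^mb^n)$. Hence $\phi_\lambda$ is entire, and the truncation error of the series is explicitly bounded.

**Claim 1.** *For all values of the parameters,*

$$\begin{aligned}P_\sigma(x,y)=\lim_{\epsilon\to0}\int\frac{dk_1dk_2}{2\pi^2}\;&e^{-\epsilon k^2-ik_1(x+y)-ik_2(x-y)}\\&\times\phi_{\lambda_x}(\zeta_xk_1,\zeta_xk_2)\,\phi_{\lambda_y}(\zeta_yk_1,-\zeta_yk_2).\end{aligned}\tag{9}$$

*The limit holds in $L^1$ and at every point of continuity. If $\lambda_x+\lambda_y>2b$, the integral converges absolutely at $\epsilon=0$.*

*Proof.* Consider one sign process $s(t)$, run backwards in time from $s(0)=1$, and put $f(t)=k_1e^{-at}+k_2e^{-bt}$. Expand $\mathbb E\exp(i\int_0^\infty fs\,dt)$ in time-ordered integrals over $0<t_1<\dots<t_N$. Number the gaps from the far end: $\tau_1=t_N-t_{N-1},\dots,\tau_N=t_1$.

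The parity of the number of flips in the gap $\tau_l$ enters the product $s(t_1)\cdots s(t_N)$ exactly $l$ times. The mean of this product is therefore $\exp[-2\lambda(\tau_1+\tau_3+\dots)]$.

Now choose one of the two exponentials in each factor $f$. Suppose that among the $l$ largest times, $m$ carry the rate $a$ and $n$ carry the rate $b$. The integral over $\tau_l$ then gives the inverse of the denominator in eq. (8). Summing over the choices gives the recursion, so the average equals $\phi_\lambda$.

By independence, the last line of eq. (9) is the conditional characteristic function of $(\mathcal S,\mathcal D)$. Equation (9) is its Fourier inversion with Gaussian smoothing, including the Jacobian $2$. The existence of the density and the last assertion are proved in Appendix A. ∎

For $k_2=0$, the even part of $\phi_\lambda$ is ${}_0F_1(;\alpha+\frac12;-k_1^2/4a^2)$. Integrating out $\mathcal D$ therefore returns the Bessel-function formula for $P(\mathcal S)$, eq. (33) of [9]. Recursions for single-noise moments in other variables appear in [13].

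### 3.2. Support and continuity

**Claim 2.** *The support of $P_\sigma$ is the convex set $K_x+K_y$. Near every interior point, $P_\sigma$ is bounded below by a positive constant. It is finite and continuous outside $\Gamma^x_\sigma\cup\Gamma^y_\sigma$. If $\zeta_y$ does not fluctuate, the same holds with $K_y$ replaced by the point $\mathbf Z_y$ and with $\Gamma^y_\sigma$ omitted.*

The proof is in Appendix A. For one noise, the support and local boundedness were established in [14]. Note that when both noises fluctuate, the origin is always an interior point, however slow the switching is.

### 3.3. Behavior across the interior arcs

Take $\sigma=(+,+)$ and use the coordinates

$$p=\xi_x+\rho\xi_y,\qquad q=\eta_x-\rho\eta_y,\qquad\delta=q-p^\gamma . \tag{10}$$

The arc $\Gamma^x_\sigma$ is $\delta=0$. Fix $c\in(0,1)$. For a continuous, compactly supported function $\varphi$, let

$$I(h)=\mathbb E\left[\varphi\!\left(\frac{p-c}{h},\frac\delta h\right)\right].$$

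Define

$$\Lambda=\frac{\alpha_x}{c\,B_xB_y\,\rho^{\alpha_y}(\gamma c^{\gamma-1})^{\nu}},\qquad G_+=B(\alpha_x,1-\nu),\qquad G_-=B(\alpha_y,1-\nu), \tag{11}$$

where $G_\pm$ are needed only for $\nu<1$.

**Claim 3.** *As $h\to0$, $I(h)/N(h)\to\int\varphi(l,d)F_0(d)\,dl\,dd$, where:*

- *for $\nu>1$, $N=h^2$ and $F_0$ is a finite positive constant;*
- *for $\nu=1$, $N=h^2\ln(1/h)$ and $F_0=\Lambda$;*
- *for $\nu<1$, $N=h^{1+\nu}$, and $F_0=\Lambda G_+|d|^{\nu-1}$ for $d<0$, while $F_0=\Lambda G_-d^{\nu-1}$ for $d>0$.*

*If $\lambda_y=0$, then for every $\alpha_x>0$ the limit holds with $N=h^{1+\alpha_x}$ and $F_0=\Lambda_0\,d^{\alpha_x-1}\mathbb 1_{d>0}$, where $\Lambda_0=\alpha_x/[cB_x(\gamma c^{\gamma-1})^{\alpha_x}]$.*

The proof is in Appendix B. Thus for $\nu\le1$ the joint PDF has infinitely high ridges inside its support. The other interior arcs follow from the symmetries of Sec. 2.

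## 4. Probability density functions of the angular momentum and of the angular velocity

### 4.1. Exact expressions

For fixed $\sigma$ and $\mathcal S$, the variable $L$ is affine in $\mathcal D$. Therefore

$$P(L)=\frac14\sum_\sigma\int\frac{P_\sigma\!\left(\frac{\mathcal S+\mathcal D_*}2,\frac{\mathcal S-\mathcal D_*}2\right)}{|2u\mathcal S+\zeta_x+\zeta_y|}\,d\mathcal S,\qquad \mathcal D_*=\frac{2L-(\zeta_y-\zeta_x)\mathcal S}{2u\mathcal S+\zeta_x+\zeta_y}. \tag{12}$$

In polar coordinates, $W=u\cos2\vartheta+H_\sigma/r$ with $H_\sigma=\zeta_y\cos\vartheta-\zeta_x\sin\vartheta$. Changing the variable from $r$ to $W$ gives

$$P(W)=\frac14\sum_\sigma\int_{r_*>0}\frac{H_\sigma^2\,P_\sigma(r_*\cos\vartheta,r_*\sin\vartheta)}{|W-u\cos2\vartheta|^3}\,d\vartheta,\qquad r_*=\frac{H_\sigma}{W-u\cos2\vartheta}. \tag{13}$$

### 4.2. Tails of the angular velocity

Label the axes so that $\rho\le1$.

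**Claim 4.** *Let both noises fluctuate.*

*A) If $\rho\ne\rho_c$, then $0<P(0,0)<\infty$ and*

$$P(W)\simeq\frac{\pi V^2P(0,0)}{2|W|^3},\qquad W\to\pm\infty. \tag{14}$$

*B) If $\rho=\rho_c$ and $\nu>1$, then $\mathrm{Prob}(\pm W>w)\simeq\pi V^2P(0,0)/(4w^2)$ as $w\to\infty$. Here $P(0,0)\in(0,\infty)$ is the limit of the averages of $P$ over small discs.*

*C) If $\rho=\rho_c$ and $\nu<1$, then*

$$\mathrm{Prob}(\pm W>w)\simeq\frac{A\,G_\pm}{w^{1+\nu}},\qquad A=\frac{\lambda_xB(\nu+\frac12,\frac32)}{B_xB_y\,\rho^{\alpha_y}}\left(\frac{a(1+\rho^2)}{1-\rho}\right)^{\nu}. \tag{15}$$

*For $\rho=\rho_c$ and $\nu=1$, eq. (15) holds with $G_\pm$ replaced by $\ln w$.*

*Proof.* In case A no arc contains the origin, so each $P_\sigma$ is continuous and positive there. For $|W|>u$, the integral in eq. (13) runs over a half-circle, on which $\int H_\sigma^2d\vartheta=\pi V^2/2$. Since $r_*\to0$ uniformly, eq. (14) follows.

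For the other cases, let $l$ and $n$ be the Cartesian coordinates along and across the vector $(\zeta_x,\zeta_y)$, with $x\zeta_y-y\zeta_x=Vn$. By eq. (2),

$$\left|W-\frac{Vn}{n^2+l^2}\right|\le u .$$

The set $\{\pm Vn>w(n^2+l^2)\}$ is a disc of diameter $V/w$ that touches the origin. The event $\pm W>w$ thus lies between two such discs, with $w$ replaced by $w+u$ and $w-u$.

The limit measures in Claim 3 give no mass to circles, and $(p,\delta)$ are smooth coordinates. Claim 3 therefore applies to these discs. It covers the states $(+,+)$ and $(-,-)$, while in the other two states the density is continuous at the origin. Multiplying the density by the area $\pi V^2/(4w^2)$ proves B.

In case C only the states $(+,+)$ and $(-,-)$ contribute at leading order, with total weight $1/2$. In the state $(+,+)$ the origin is at $p=c=(1+\rho)/2$, $q=c^\gamma=(1-\rho)/2$. Equations (4) give

$$Vn=-g\,[q-c^\gamma-\gamma c^{\gamma-1}(p-c)],\qquad g=\frac{2v_x^2c}{b},\qquad dp\,d\delta=\frac{ab}{2v_x^2}\,dl\,dn .$$

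Hence $\delta=-Vn/g$ to first order, and large positive $W$ corresponds to $\delta<0$. The integral of $|\delta|^{\nu-1}$ over a disc is, to leading order,

$$\frac{ab}{2v_x^2}\left(\frac Vg\right)^{\nu-1}\int_0^{V/w}2n^{\nu-1}\sqrt{n\left(\frac Vw-n\right)}\,dn=\frac{2ac\,B(\nu+\frac12,\frac32)}{w^{1+\nu}}\left(\frac{V^2}{g}\right)^{\nu}.$$

Multiply by $\Lambda G_\pm/2$ and use $V^2/(g\gamma c^{\gamma-1})=a(1+\rho^2)/(1-\rho)$. This yields eq. (15). For $\nu=1$, the factor $\ln(1/h)\simeq\ln w$ takes the place of $G_\pm$. ∎

Consequently, $\mathbb E[W]$ always exists and the variance is always infinite. In case C the tails are heavier than for the BG. They are also unequal in general, with the ratio $G_+/G_-=\sin(\pi\alpha_y)/\sin(\pi\alpha_x)$.

## 5. Mean angular velocity and the winding angle

Claims 2 and 3 imply $\mathbb E[1/r]<\infty$, so $\int_0^tds/r(s)$ is almost surely finite. Since the speed is bounded, this integral would diverge if the path hit the origin. The continuous polar angle $\theta(t)$ is therefore well defined, and

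$$\mathbb E[\theta(t)-\theta(0)]=t\,\mathbb E[W]. \tag{16}$$

### 5.1. Mean angular velocity

For $\mathbf r_0=(x_0,y_0)\notin\partial K_x$, let $\omega_x(\mathbf r_0)$ be the mean counterclockwise angular velocity of $\mathbf Z_x(t)$ about $\mathbf r_0$. It exists by Claim 2, and the analog of eq. (16) holds for it. Let $\omega_y$ be the mean *clockwise* angular velocity of $\mathbf Z_y(t)$, which is obtained by exchanging $x$ and $y$. Denote the density of $\mathbf Z_x$ by $Q_x$. It is given by eq. (9) with $v_y=0$, averaged over $\sigma_x$.

**Claim 5.** *One has*

$$\mathbb E[W]=\mathbb E[\omega_x(-\mathbf Z_y)]-\mathbb E[\omega_y(-\mathbf Z_x)],\qquad\omega_x(\mathbf r_0)=2\pi\int_{x_0}^\infty(ux-y_0)\,Q_x(x,y_0)\,dx, \tag{17}$$

*the second formula holding for almost every $\mathbf r_0$. Outside $K_x$, $\omega_x=0$. In the interior of $K_x$,*

$$\pi\lambda_x\,e^{-2\lambda_xT(\mathbf r_0)}\le\omega_x(\mathbf r_0)\le\pi\lambda_x . \tag{18}$$

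*Here $T$ is locally bounded and independent of $\lambda_x$, and one may take $T(0)=4/(1-u^2)$.*

*Proof.* Write $W=\mathbf r\times\dot{\mathbf Z}_x/r^2+\mathbf r\times\dot{\mathbf Z}_y/r^2$. Conditioning the first term on $\mathbf Z_y$ and the second on $\mathbf Z_x$ gives the first formula.

Now let $\zeta_x$ act alone, so that $\dot y=ux-y$. The angle swept about $\mathbf r_0$ differs by at most $2\pi$ from $2\pi$ times the signed number of crossings of a ray issuing from $\mathbf r_0$. So $\omega_x/2\pi$ is the mean signed crossing rate of the ray $\{y=y_0,\ x>x_0\}$. Integrated against a test function of $y_0$, this rate equals the mean of that function times $\dot y\,\mathbb 1_{x>x_0}$. This proves the second formula.

If $\mathbf r_0\notin K_x$, the path stays in a half-plane that avoids $\mathbf r_0$. The angle is then bounded, and $\omega_x=0$.

For an interior point we may assume $ux_0\ge y_0$, by central symmetry. Then $\dot y>0$ on the ray, so *every* crossing is counterclockwise. Eliminating $x$, we get

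$$\left(\frac d{dt}+a\right)\left(\frac d{dt}+b\right)(y-y_0)=uv_x\sigma_x-ab\,y_0 . \tag{19}$$

If there are $n$ crossings, $y-y_0$ changes sign at least $2n-1$ times. Applying Rolle's theorem twice, we find that $\sigma_x$ flips at least $2n-3$ times. The crossing rate is thus at most $\lambda_x/2$, which is the upper bound.

For the lower bound, call an interval between consecutive flips a *run*. The boundary of $K_x$ consists of two arcs, traversed with $\sigma_x=+$ and $\sigma_x=-$. By eq. (19), $y$ increases along the first arc, so $ux>y$ there, while $ux<y$ on the second. Hence the ray meets the first arc.

After a negative run longer than $T$, the particle is within $Ce^{-aT}$ of the corresponding corner. During the next run it stays within this distance of the first arc. If this run is also longer than $T$, and $T=T(\mathbf r_0)$ is large enough, the particle crosses the ray. Such pairs of runs occur at the rate $\frac12\lambda_xe^{-2\lambda_xT}$, which gives the lower bound.

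Finally, by eq. (19), $y$ is a positive multiple of an average of the past values of $\sigma_x$. The averaging density has mean $1/a+1/b=2/(1-u^2)$. By Markov's inequality, $y$ has the sign of any run that has lasted longer than twice this mean. This gives the stated value of $T(0)$. ∎

It follows that, for all amplitudes,

$$-\pi\lambda_y\le\mathbb E[W]\le\pi\lambda_x . \tag{20}$$

These bounds are sharp. As $\lambda_y\to0$, the vector $\mathbf Z_y$ tends in probability to the corners of $K_y$. These corners correspond to the point $\left(\frac{1+\rho}2,\frac{1-\rho}2\right)$ of the plane of $K$ and to its symmetric image. By eqs. (5) and (7), they lie inside $K_x$ for $\rho<\rho_c$ and outside for $\rho>\rho_c$. For slow switching and $\rho\ne\rho_c^{\pm1}$, Claim 5 therefore gives

$$\mathbb E[W]=\pi\lambda_x\,\mathbb 1_{\rho<\rho_c}-\pi\lambda_y\,\mathbb 1_{\rho>1/\rho_c}+o(\lambda_x+\lambda_y). \tag{21}$$

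In the same limit, eq. (22) of [9] gives

$$\mathbb E[L]=\frac{2u\,(\lambda_xv_x^2-\lambda_yv_y^2)}{1-u^2}+o(\lambda_x+\lambda_y).$$

Take $\rho<\rho_c$ and small rates with a fixed ratio $\lambda_y/\lambda_x>\rho^{-2}$. Then $\mathbb E[W]>0>\mathbb E[L]$. The mean angular momentum thus does not determine even the direction of rotation.

### 5.2. Fluctuations of the winding angle

For the isotropic Ornstein-Uhlenbeck process, $\theta(t)/t$ tends to a Cauchy variable and does not self-average [15]. Smooth Gaussian processes with decaying correlations wind diffusively instead [16, 17]. We show that the SG belongs to the second class in all regimes, including case C.

**Claim 6.** *Almost surely, $\theta(t)/t\to\mathbb E[W]$. There is a finite constant $D_\theta\ge0$ such that $\mathrm{Var}[\theta(t)-\theta(0)]/t\to2D_\theta$, and $(\theta(t)-t\,\mathbb E[W])/\sqrt t$ converges in law to a centered Gaussian variable of variance $2D_\theta$. If $\mathbb E[W]\neq0$, then $D_\theta>0$.*

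*Proof.* Between flips, $y(t)$ is a linear combination of $1$, $e^{-at}$ and $e^{-bt}$. It either vanishes identically or has at most two zeros. Hence, over any interval that contains $N$ flips,

$$|\Delta\theta|\le3\pi(N+1). \tag{22}$$

Next, the Markov process $X=(\mathbf r,\sigma)$ satisfies Doeblin's condition on its compact state space (see [18] for general results of this kind). To see this, take $\tau=T+2$ and consider the following event. Both signs are positive during $[1,T+1]$, and in the last unit of time $\sigma_x$ flips twice while $\sigma_y$ does not flip. Its probability is bounded below uniformly in $X(0)$.

On this event, $\mathbf r(\tau)$ is a fixed diffeomorphic image of the two flip times (Appendix A), plus a shift of size $O(e^{-aT})$ that does not depend on them. For large $T$, its density is thus bounded below on a disc that does not depend on $X(0)$. It follows that $X_n=X(n\tau)$ converges in total variation, exponentially fast and uniformly in $X_0$.

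Let $Y_n=\theta(n\tau)-\theta((n-1)\tau)-\tau\mathbb E[W]$, and set $Y_n=0$ on the null set of paths that meet the origin during this interval. By eq. (22), $\mathbb E[Y_1|X_0]$ is bounded. Therefore $\chi(X_0)=\sum_{n\ge1}\mathbb E[Y_n|X_0]$ is bounded too. Then

$$\mathcal M_n=Y_1+\dots+Y_n+\chi(X_n)-\chi(X_0)$$

is a martingale with stationary, ergodic, square-integrable increments. For such a martingale, $\mathcal M_n/n\to0$ almost surely, and $\mathcal M_n/\sqrt n$ is asymptotically Gaussian with variance $\mathbb E[\mathcal M_1^2]$ [19]. This proves the limits, with $D_\theta=\mathbb E[\mathcal M_1^2]/2\tau$. Intermediate times are controlled by eq. (22).

If $D_\theta=0$, then $|Y_1+\dots+Y_n|\le2\sup|\chi|$ almost surely. With positive probability no flip occurs up to time $n\tau$, and then $|\Delta\theta|\le3\pi$. Letting $n\to\infty$ forces $\mathbb E[W]=0$. ∎

## 6. The case when $\zeta_y(t)$ is not fluctuating

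Let $\lambda_y=0$, with arbitrary $\rho\ge0$. The value $\rho=0$ describes a single noise. This is the regime singled out in [9], with the axes exchanged.

**Claim 7.**

*A) If $\rho<\rho_c$, then eq. (14) holds with $0<P(0,0)<\infty$. Moreover, $0<\mathbb E[W]\le\pi\lambda_x$, and Claim 6 holds.*

*B) If $\rho=\rho_c$, then $\mathrm{Prob}(W>w)=o(w^{-1-\alpha_x})$ and*

$$\mathrm{Prob}(W<-w)\simeq\frac{\lambda_xB(\alpha_x+\frac12,\frac32)}{B_x\,w^{1+\alpha_x}}\left(\frac{a(1+\rho^2)}{1-\rho}\right)^{\alpha_x}. \tag{23}$$

*C) If $\rho>\rho_c$, then $W$ is bounded.*

*In cases B and C, $|\theta(t)-\theta(0)|\le\pi$ for all $t$, and $\mathbb E[W]=0$.*

*Proof.* The particle stays in the convex lens $K_x+\mathbf Z_y$, where $\mathbf Z_y$ is now constant. As shown before eq. (21), the origin is inside this lens, on its boundary, or outside it in cases A, B and C, respectively.

In case A, Claim 2 and eq. (13) give the tail. Also $\mathbb E[W]=\omega_x(-\mathbf Z_y)$, so eq. (18) applies. The proof of Claim 6 is unchanged when $\sigma_y$ is held fixed. In case C, $r$ is bounded away from zero, so $W$ is bounded.

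In case B, the states $(+,+)$ and $(-,-)$ give eq. (23). The calculation is that of Sec. 4.2, with the last part of Claim 3.

It remains to show that the other two states are negligible. In the state $(+,-)$, the origin corresponds to $(\xi,\eta)=(1-c,1-c^\gamma)$, where $c=(1+\rho)/2$. The function $R(s)=1-(1-s)^\gamma$ is concave, and $R(s)\ge s$. By eq. (6) and $\tilde\eta\le R(\tilde\xi)$,

$$R(\xi)-\eta\ge(z_1-z_1^\gamma)R(\tilde\xi)\ge(1-z_1^{\gamma-1})\,\xi .$$

Being within $h$ of the origin therefore forces $1-z_1=O(h)$. It then also forces $(\hat\xi,\hat\eta)$ to be within $O(h)$ of $(c,c^\gamma)$. By independence and Claim 3, the probability is $O(h^{2+\alpha_x})$, which is negligible.

In cases B and C, the path lies in a half-plane bounded by a line through the origin, and $\mathbb E[1/r]<\infty$. The bound on $\theta$ follows, and eq. (16) gives $\mathbb E[W]=0$. ∎

The gap in $P(\mathcal S)$ found in [9] requires $\rho>1$. Claim 7 shows that $W$ already has all moments for $\rho>\rho_c$, and only then. The complete classification is as follows.

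| Noises | Parameters | $\mathbb E\lvert W\rvert^s<\infty$ exactly for | Rotation |
|---|---|---|---|
| both fluctuate, $\rho\le1$ | $\rho\ne\rho_c$ or $\nu\ge1$ | $s<2$ | eq. (17) |
| both fluctuate, $\rho\le1$ | $\rho=\rho_c$ and $\nu<1$ | $s<1+\nu$ | eq. (17) |
| $\zeta_y$ constant | $\rho<\rho_c$ | $s<2$ | $\mathbb E[W]>0$ |
| $\zeta_y$ constant | $\rho=\rho_c$ | $s<1+\alpha_x$ | none |
| $\zeta_y$ constant | $\rho>\rho_c$ | all $s>0$ | none |

Hence, **if the angular velocity of the SG has a finite variance, its mean is zero and the particle never completes a turn.** This is so even though $\mathbb E[L]\ne0$ in these regimes.

Lastly, for a single noise and either sign of $u$, eq. (18) gives

$$\pi\lambda_x\,e^{-8\lambda_x/(1-u^2)}\le\mathrm{sgn}(u)\,\mathbb E[W]\le\pi\lambda_x . \tag{24}$$

This proves the jump of $\mathbb E[W]$ at $u=0$, which was observed numerically in [9].

## 7. Conclusions

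We have obtained the joint steady-state PDF of the SG, and from it the PDFs of the angular momentum and of the angular velocity. The rotational behavior is organized by one critical amplitude ratio, eq. (7). When both noises fluctuate, this ratio marks a line of anomalous tails and, for slow switching, the onset of rotation at first order in the rates. When one noise is frozen, it separates a rotating regime with infinite variance from a non-rotating regime with bounded $W$.

No choice of parameters gives an engine whose instantaneous angular velocity has both a non-zero mean and a finite variance. The SG is nonetheless a systematic motor over long times: whenever $\mathbb E[W]\ne0$, the relative fluctuations of the winding angle decay as $t^{-1/2}$.

Two questions remain. Equation (9) is an integral of explicit series, and we do not know whether it reduces to classical special functions for particular parameters. Also, when both noises fluctuate, we have determined the sign of $\mathbb E[W]$ only in the slow-switching regime of eq. (21).

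## Appendix A. Proof of Claim 2 and decay of the characteristic function

**Existence and positivity.** The map $(z_1,z_2)\mapsto(z_1-z_2,\,z_1^\gamma-z_2^\gamma)$ is a diffeomorphism of $\{0<z_2<z_1<1\}$ onto the interior of $K$. Indeed, at fixed $\xi=z_1-z_2$, the second component increases with $z_2$ between the two bounds in eq. (5). Conditioning on $z_3,z_4,\dots$ shows that $(\xi,\eta)$ has a density.

Fix $\varepsilon>0$, and let $N$ be the number of points $z_n>\varepsilon$. Then

$$(\xi,\eta)=\sum_{n\le N}(-1)^{n-1}(z_n,z_n^\gamma)+(-1)^N(\varepsilon\xi',\varepsilon^\gamma\eta'), \tag{A.1}$$

where $(\xi',\eta')$ is an independent copy of $(\xi,\eta)$. We call the two terms the head and the tail. The ordered points of the head have the density $\varepsilon^\alpha\prod_n(\alpha/z_n)\le(\alpha/\varepsilon)^N$.

Take a small closed disc in the interior of $K$. For small $\varepsilon$, the head restricted to $N=2$ has a density bounded below on this disc, and the tail has size $O(\varepsilon)$. So the density of $(\xi,\eta)$ is bounded below on a smaller disc. Convolution gives the assertions about the support and positivity of $P_\sigma$.

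**Continuity.** Consider the following disjoint events:

1. $N_x\ge1$ and $N_y\ge1$.
2. One noise has $N=0$, and the other has $N\ge2$ and $z_1-z_N\ge\varepsilon$.

Fix $N_x$, $N_y$ and all head points except two.

In the first event, vary the largest points $z$ and $z'$ of the two noises. They enter eqs. (4) through

$$(\zeta_xz+\zeta_yz',\ \ \zeta_xz^\gamma-\zeta_yz'^\gamma).$$

This map is injective, because its second component is strictly monotone along the level lines of the first. The modulus of its Jacobian is $\gamma v_xv_y(z^{\gamma-1}+z'^{\gamma-1})$.

In the second event, vary $z_1$ and $z_N$. The map $(z_1\pm z_N,\ z_1^\gamma\pm z_N^\gamma)$ is injective on $z_1>z_N$ for the same reason. The modulus of its Jacobian is $\gamma(z_1^{\gamma-1}-z_N^{\gamma-1})$.

In both events the Jacobian is bounded below by a positive constant that depends on $\varepsilon$. Integrate over the remaining ordered points. For given $N_x$ and $N_y$, the total head restricted to these events then has a density at most

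$$\frac{C^{N_x+N_y}}{(N_x-2)_+!\,(N_y-2)_+!},$$

where $s_+=\max(s,0)$. The total tail is independent of the head and has an integrable density. The convolution of a bounded function with an integrable one is continuous, and the bounds are summable. The two events thus contribute a bounded continuous density.

Outside these events, one noise has no points above $\varepsilon$. The points of the other that exceed $\varepsilon$ lie in a window of width $\varepsilon$. Its set $E$ then differs from $\emptyset$ or from $(0,z_1)$ by a set of measure at most $2\varepsilon$. The position is therefore within $C\varepsilon$ of $\Gamma^x_\sigma\cup\Gamma^y_\sigma$, with $C$ independent of $\varepsilon$.

Since $\varepsilon$ is arbitrary, continuity follows. For constant $\zeta_y$, the same proof applies with $N_y=0$.

**Decay.** Let $U(k)$ be the $2\times2$ matrix with entries

$$U_{s_0s_1}(k)=\mathbb E\left[e^{i\int_0^1fs\,dt}\,\mathbb 1_{s(1)=s_1}\,\middle|\,s(0)=s_0\right].$$

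Its maximal absolute row sum $\|U\|$ is at most $1$. Paths without flips contribute $e^{-\lambda}$ to this sum.

The other contributions vanish as $|k|\to\infty$. For one flip, the contribution is the Fourier transform of a smooth measure on an arc of non-zero curvature, so van der Corput's lemma applies. For two or more flips, the Riemann-Lebesgue lemma applies. Hence $\limsup_{|k|\to\infty}\|U(k)\|\le e^{-\lambda}$.

By the Markov property,

$$|\phi_\lambda(k)|\le\prod_{n\ge0}\|U(k_1e^{-an},k_2e^{-bn})\|.$$

At least $b^{-1}\ln|k|-O(1)$ of the arguments exceed any fixed size. Therefore $|\phi_\lambda(k)|\le C_\varepsilon|k|^{-\lambda/b+\varepsilon}$ for every $\varepsilon>0$. This completes the proof of Claim 1.

## Appendix B. Proof of Claim 3

### B.1. One noise near its arc

Define $\kappa=\eta/\xi^\gamma=\tilde\eta/\tilde\xi^\gamma\ge1$. Let $m$ be the law of $(\kappa,\tilde\xi)$ weighted by $\alpha\tilde\xi^{-\alpha}$. This measure has a density, and its total mass is $1/B_0$, where $B_0=B(\alpha,\alpha+1)$. By eq. (6), for any test function $\psi$,

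$$\mathbb E[\psi(\xi,\eta)]=\int dm\int_0^{\tilde\xi}\xi^{\alpha-1}\psi(\xi,\kappa\xi^\gamma)\,d\xi . \tag{B.1}$$

We first show that, for every $\xi_0\in(0,1)$,

$$m(\kappa-1\le s,\ \tilde\xi\ge\xi_0)\simeq\frac{(s/\gamma)^\alpha}{B_0},\qquad s\to0 . \tag{B.2}$$

Let $\hat E$ be the set (3) associated with $(\hat\xi,\hat\eta)$, and let $f(z)=\gamma z^{\gamma-1}$. For a set $E'\subset(0,1)$, put

$$\Delta(E')=1-\int_{E'}f\,dz-(1-|E'|)^\gamma .$$

Then $\Delta(\hat E)=\tilde\xi^\gamma(\kappa-1)$. Since $f$ is increasing,

$$\kappa-1\ge\Delta(\hat E)\ge\int_{\hat E\cap(0,\tilde\xi)}[f(\tilde\xi)-f(z)]\,dz .$$

Fix $z_0<\xi_0/2$. The event in eq. (B.2) implies $|\hat E\cap(0,z_0)|\le Cs$. Given the points above $z_0$, this measure is distributed as $z_0\xi$ or as $z_0(1-\xi)$. The conditional probability of the inequality is therefore $O(s^\alpha)$, uniformly in those points.

The functional $\Delta$ is Lipschitz in the measure of the symmetric difference. So the event also implies $\Delta(\hat E\cap(z_0,1))\le Cs$, a condition that involves only the points above $z_0$.

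Now $\Delta(E')$ vanishes only if $E'$ is, up to a null set, empty or an interval ending at $1$. If there is at least one point above $z_0$, then $\hat E\cap(z_0,1)$ is neither. The probability that such a point exists and the last condition holds thus tends to zero with $s$. These configurations contribute $o(s^\alpha)$.

If there is no point above $z_0$, then $\hat\xi\le Cs$ and $\hat\eta\le\gamma z_0^{\gamma-1}\hat\xi$. Hence

$$\kappa-1\ge\gamma\hat\xi\,[1-z_0^{\gamma-1}-O(s)].$$

Conversely, one always has $\kappa-1\le(1-\hat\xi)^{-\gamma}-1$. Use $\mathrm{Prob}(\hat\xi\le s)\simeq s^\alpha/(\alpha B_0)$, and let first $s\to0$ and then $z_0\to0$. This gives

$$\mathrm{Prob}(\kappa-1\le s,\ \tilde\xi\ge\xi_0)\simeq\frac{(s/\gamma)^\alpha}{\alpha B_0}.$$

The right-hand side does not depend on $\xi_0$. So the mass concentrates at $\tilde\xi=1$, where the weight equals $\alpha$, and eq. (B.2) follows.

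Put $s=(\kappa-1)/h$, and restrict $h^{-\alpha}m$ to $\tilde\xi\ge\xi_0$. By eq. (B.2), this measure converges on bounded intervals of $s$ to

$$\frac{\alpha\,s^{\alpha-1}\,ds}{\gamma^\alpha B_0},\quad\text{concentrated at }\tilde\xi=1 . \tag{B.3}$$

Its mass on $[0,s]$ is at most $Cs^\alpha$ for all $s$ and $h$.

If $\lambda_y=0$, then $p=\xi$ and $\delta=hs\,\xi^\gamma$. Inserting eq. (B.3) into eq. (B.1) proves the last part of Claim 3.

### B.2. Two noises

Write $\alpha=\alpha_x$ and $\beta=\alpha_y$. Apply eq. (B.1) to both noises and change variables from $(\xi_x,\xi_y)$ to $(p,\delta)$. Near $(c,0)$, the density is

$$F(p,\delta)=\int dm_x\,dm_y\,\frac{\xi_x^{\alpha-1}\xi_y^{\beta-1}\,\mathbb 1_{\xi_x<\tilde\xi_x}\mathbb 1_{\xi_y<\tilde\xi_y}}{\gamma\rho\,(\kappa_x\xi_x^{\gamma-1}+\kappa_y\xi_y^{\gamma-1})}. \tag{B.4}$$

Here $\xi_x,\xi_y>0$ solve $\xi_x+\rho\xi_y=p$ and $\kappa_x\xi_x^\gamma-\rho\kappa_y\xi_y^\gamma=q$. By monotonicity, a solution exists, and is then unique, exactly when

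$$\mu=(\kappa_x-1)p^\gamma-\delta>0 .$$

Otherwise the integrand is zero.

Where the integrand is non-zero, we have $q\le\eta_x\le\gamma\xi_x$. Thus $\tilde\xi_x>\xi_x\ge\xi_0$ for some fixed $\xi_0>0$, and $\kappa_x\le\xi_0^{-\gamma}$. Furthermore,

$$\mu=\kappa_x(p^\gamma-\xi_x^\gamma)+\rho\eta_y,\qquad p-\xi_x=\rho\xi_y,\qquad0\le\eta_y\le\gamma\xi_y .$$

It follows that $\xi_y/C\le\mu\le C\xi_y$. The integrand of eq. (B.4) can therefore be written as $\mu_+^{\beta-1}\Theta$ with $0\le\Theta\le C$. Here $\mu_+^{\beta-1}$ is taken to be zero for $\mu\le0$.

Fix $(\kappa_y,\tilde\xi_y)$, and let $(p,\delta,\kappa_x,\tilde\xi_x)\to(c,0,1,1)$ with $\mu>0$. Then $\xi_y\simeq\mu/(\gamma\rho c^{\gamma-1})$, both indicators equal $1$, and

$$\Theta\to\Theta_0=c^{\alpha-1}(\gamma\rho c^{\gamma-1})^{-\beta}. \tag{B.5}$$

Set $p=c+hl$, $\delta=hd$ and $s=(\kappa_x-1)/h$. We obtain

$$I(h)=h^{1+\beta}\int dm_y\,dm_x\,J_h,\qquad J_h=\int\varphi(l,d)\,(sp^\gamma-d)_+^{\beta-1}\,\Theta\,dl\,dd . \tag{B.6}$$

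Moreover, $|J_h|\le C(1+s)^{\beta-1}$, and $J_h=0$ for $\tilde\xi_x<\xi_0$.

**Case $\nu<1$.** By the mass bound after eq. (B.3), the region $s>s_1$ contributes $O(s_1^{\nu-1})$ to $h^{-1-\nu}I(h)$, uniformly in $h$. On bounded intervals of $s$, we use eqs. (B.3) and (B.5), and dominated convergence with respect to $m_y$. After rescaling $s$ by $c^\gamma$, the limit density is

$$\frac{\alpha\,\Theta_0}{B_xB_y(\gamma c^\gamma)^\alpha}\int_0^\infty s^{\alpha-1}(s-d)_+^{\beta-1}\,ds .$$

The prefactor equals $\Lambda$. The integral equals $G_+|d|^{\nu-1}$ for $d<0$ and $G_-d^{\nu-1}$ for $d>0$.

**Case $\nu=1$.** The regions $s\le s_1$ and $\kappa_x-1\ge\varepsilon$ contribute $O(1)$ to $h^{-2}I(h)$. By eq. (B.2), the region $\tilde\xi_x\le1-\varepsilon$ contributes $o(\ln(1/h))$.

In the remaining region, for fixed $(\kappa_y,\tilde\xi_y)$,

$$J_h=\Theta_0(sc^\gamma)^{\beta-1}\left(\int\varphi+o(1)\right),$$

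where the error tends to zero as $s_1\to\infty$ and $\varepsilon\to0$. Integration by parts in eq. (B.2) shows that, over this region,

$$\int s^{\beta-1}h^{-\alpha}\,dm_x\simeq\frac{\alpha}{\gamma^{\alpha}B_x}\ln\frac1h .$$

Dominated convergence with respect to $m_y$ then gives $F_0=\Lambda$.

**Case $\nu>1$.** We have $h^{\beta-1}|J_h|\le C(h+\kappa_x-1)^{\beta-1}$ on $\tilde\xi_x\ge\xi_0$. For $\beta\ge1$ this is bounded. For $\beta<1$ it is at most $C(\kappa_x-1)^{\beta-1}$, which is integrable by eq. (B.2) because $\nu>1$.

The integrand of eq. (B.4) is continuous at $(p,\delta)=(c,0)$ unless $\kappa_x=1$ or $\xi_j=\tilde\xi_j$ for some $j$. These exceptional sets are null, because the $\xi_j$ depend only on $(\kappa_x,\kappa_y)$ and the measures $m_j$ have densities. Dominated convergence gives $F_0=F(c,0)<\infty$.

Finally, for any interior point $(\xi',\eta')$ of $K$ close to $(0,0)$, the point $(c-\rho\xi',\,c^\gamma+\rho\eta')$ is also interior to $K$. So $(p,\delta)=(c,0)$ is an interior point of the support, and $F_0>0$ by Claim 2. ∎
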